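# An optimal thermodynamic uncertainty relation for Navier–Stokes flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy production of a viscous fluid splits into housekeeping and excess parts. The excess part obeys an instantaneous inequality that resembles the thermodynamic uncertainty relation (TUR) but contains no statistical fluctuation. In this Letter, we extend both results to fluids with thermal noise, at any Reynolds number and over any finite time. The housekeeping heat is Gaussian and independent of the history of the flow. This gives a TUR with separate housekeeping and excess terms, which has the instantaneous inequality as its short-time limit and strengthens the recent friction-response TUR. In a steady state, the variance of the heat can fall short of the conventional TUR by at most the excess fraction of the dissipation, and we construct stable flows showing that this limit is optimal. We also prove that a choked gas flow violates the conventional TUR by an unbounded factor, and that closed containers can violate it at arbitrarily small Reynolds number.

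---

*Introduction.*—The thermodynamic uncertainty relation states that a precise current requires large dissipation [1]. It is well established for jump processes and overdamped particles. Yoshimura and Ito [2] opened the way to hydrodynamics with two results. They decomposed the viscous entropy production rate (EPR) orthogonally into housekeeping and excess parts, and they bounded the excess part from below by an expression of TUR form.

Two questions remain. First, their theory has no noise. Its inequality holds at one instant, and the "fluctuation" in it is the spatial gradient of a test field, so it does not bound the variance of a measured torque or heat. Second, the excess EPR does not vanish in steady flows with inertia, which Ref. [2] describes as anomalous. What this residual dissipation controls has been unclear.

The conventional TUR cannot simply be imported, because it fails for particles with inertia [3,4]. The strongest general replacement known to us that uses the entropy production alone as its cost is the friction-response TUR of Van Vu, Vo, Bao, and Saito [5], which sharpens earlier underdamped bounds [6].

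In this Letter, we answer both questions for a fluid with Landau–Lifshitz noise [7]. We first extend the decomposition to the fluctuating heat. We then derive a finite-time TUR that is stronger than those of Refs. [2] and [5]. Finally, we prove its optimality. It follows that the steady-state excess EPR is exactly the largest amount by which inertia can break the conventional TUR for the heat.

*Preliminaries.*—A Newtonian fluid fills a smooth bounded region $\Omega$ in two or three dimensions, possibly with periodic directions. The temperature is uniform and set to one, so $k_B$ measures the noise strength. The boundary velocity $\boldsymbol b$ is prescribed and may depend on time. The density is prescribed wherever fluid enters. The equations of motion are

$$
\partial_t\rho=-\nabla\cdot(\rho\boldsymbol v),\qquad 
\rho\frac{D\boldsymbol v}{Dt}=-\nabla p(\rho)-\nabla\cdot\Pi(\mathsf F+\xi). \tag{1}
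$$

Here $\mathsf F=-\nabla^{\mathsf S}\boldsymbol v$, minus the symmetrized velocity gradient, is the thermodynamic force. The constitutive map $\Pi(\mathsf F)=\lambda(\operatorname{tr}\mathsf F)\mathsf I+2\mu\mathsf F$ is positive definite, and the viscosities may depend on $\rho$.

As in Ref. [2], symmetric tensor fields carry the inner product $\langle\mathsf A,\mathsf B\rangle=\int_\Omega\mathsf A:\Pi(\mathsf B)\,dx$. The Landau–Lifshitz noise $\xi$ is Gaussian white noise for this inner product:

$$
\operatorname{Var}\int_0^\tau\langle\mathsf A,\xi\rangle\,dt=2k_B\int_0^\tau\|\mathsf A\|^2dt. \tag{2}
$$

Let $\mathcal C$ be the space of forces $-\nabla^{\mathsf S}\boldsymbol y$ with $\boldsymbol y|_{\partial\Omega}=0$. Integration by parts shows that $\mathcal C^\perp$ consists of the fields with $\nabla\cdot\Pi(\mathsf A)=0$. We write $\mathsf A=\mathsf A_{\rm c}+\mathsf A_{\rm nc}$ for the components in $\mathcal C$ and $\mathcal C^\perp$. The decomposition of Ref. [2] is

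$$
\dot\Sigma=\|\mathsf F\|^2=\dot\Sigma^{\rm hk}+\dot\Sigma^{\rm ex},\qquad 
\dot\Sigma^{\rm hk}=\|\mathsf F_{\rm nc}\|^2,\quad \dot\Sigma^{\rm ex}=\|\mathsf F_{\rm c}\|^2. \tag{3}
$$

Symbols without a dot denote integrals over $[0,\tau]$. For an incompressible fluid, vector fields are divergence free, tensors are traceless, and $\mathsf A\in\mathcal C^\perp$ means that $\nabla\cdot\Pi(\mathsf A)$ is a gradient. Then $\mathsf F_{\rm nc}$ is the force of the Stokes flow with boundary velocity $\boldsymbol b$.

We consider observables

$$
J=\int_0^\tau\langle\mathsf G,\mathsf F+\xi\rangle\,dt+\Phi[\rho,\boldsymbol v], \tag{4}
$$

where $\mathsf G$ is a weight and $\Phi$ is a functional of the history of the fields. The dissipated heat $Q$ has $\mathsf G=\mathsf F$ and $\Phi=0$. Forces and torques on walls are also included. Indeed, if $\sigma$ is the total stress and $\boldsymbol a$ extends a boundary weight into $\Omega$, then

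$$
\oint\boldsymbol a\cdot\sigma\boldsymbol n\,dS=\langle-\nabla^{\mathsf S}\boldsymbol a,\mathsf F+\xi\rangle+\int\Big(\rho\,\boldsymbol a\cdot\frac{D\boldsymbol v}{Dt}-p\,\nabla\cdot\boldsymbol a\Big)dx .
$$

We interpret Eq. (1) in two standard ways.

(i) In the *weak-noise theory*, it is linearized around an arbitrary smooth noiseless solution, compressible or not, steady or not. Means, projections, and $\mathsf G$ are evaluated on that solution. The fluctuation of $J$ is its linear response to $\xi$, which we write as $\delta J=\int\langle\mathsf K,\xi\rangle dt$. Hence $\operatorname{Var}J=2k_B\int\|\mathsf K\|^2dt$. If no square-integrable kernel $\mathsf K$ exists, the variance is infinite and our bounds are trivial.

(ii) In the *nonlinear theory*, an incompressible fluid is truncated to an arbitrary finite number of modes and nothing is linearized. This setting covers noise of any strength and turbulent states.

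The main text works in (i). The Supplemental Material (SM) proves that Eqs. (8) and (9) hold exactly in (ii), for every truncation. Variances are taken at a fixed initial state; initial randomness only increases them.

*Stochastic thermodynamics.*—For a steady current, the conventional TUR reads $\operatorname{Var}J\ge2k_B\mathbb E[J]^2/\Sigma$. For the heat it becomes $\mathcal U\geq1$, where

$$
\mathcal U=\lim_{\tau\to\infty}\frac{\operatorname{Var}Q}{2k_B\Sigma}. \tag{5}
$$

The friction-response TUR [5] was derived for underdamped particles. Transcribed to a fluid, it reads

$$
\operatorname{Var}J\ge \frac{2k_BR^2}{\Sigma},\qquad R=\mu\,\partial_\mu\mathbb E[J]. \tag{6}
$$

The derivative rescales both viscosities by a common factor, at fixed initial and boundary data and fixed forms of $\mathsf G$ and $\Phi$.

Bounds of this kind are fluctuation–response inequalities, and it is known that combining several perturbations can strengthen them [5,8]. Separate TURs for excess and housekeeping parts are also known for overdamped particles [9]. Our new ingredient is specific to continuum flow. The housekeeping force lies in a direction of the noise that does not move the fluid, so the response in that direction is known without solving the dynamics.

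*Result 1. Decomposition of the fluctuating heat.*—Suppose that $\xi(t)\in\mathcal C^\perp$ at all times. Then $\xi$ drops out of Eq. (1), or only shifts the pressure if the fluid is incompressible. The fields are unperturbed, and Eq. (4) gives $\delta J=\int\langle\mathsf G,\xi\rangle dt$. Therefore

$$
\mathsf K_{\rm nc}=\mathsf G_{\rm nc},\qquad 
\operatorname{Var}J=2k_B\int_0^\tau\big(\|\mathsf G_{\rm nc}\|^2+\|\mathsf K_{\rm c}\|^2\big)dt . \tag{7}
$$

Only $\mathsf K_{\rm c}$ depends on inertia.

Define the housekeeping heat $Q^{\rm hk}=\Sigma^{\rm hk}+\int\langle\mathsf F_{\rm nc},\xi\rangle dt$ and the excess heat $Q^{\rm ex}=Q-Q^{\rm hk}$. The kernel of $Q^{\rm hk}$ lies in $\mathcal C^\perp$. By Eq. (7), the kernels of $Q^{\rm ex}$ and of every functional of the fields lie in $\mathcal C$. Orthogonal components of white noise are independent. Hence **$Q^{\rm hk}$ is Gaussian and independent of $Q^{\rm ex}$ and of the entire history of the flow**, and

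$$
\operatorname{Var}Q=2k_B\Sigma^{\rm hk}+\operatorname{Var}Q^{\rm ex}. \tag{8}
$$

The means of the two heats are the two terms of Eq. (3). Since the variance of $Q^{\rm hk}$ is $2k_B$ times its mean, its density obeys $P(Q^{\rm hk})/P(-Q^{\rm hk})=e^{Q^{\rm hk}/k_B}$. For overdamped particles, by comparison, Gaussian housekeeping statistics appear in general only after a random change of time [10].

Equation (7) also applies to the force or torque on a wall. There $\|\mathsf G_{\rm nc}\|^2$ is the Stokes friction coefficient, which determines the long-time force fluctuations in equilibrium [11]. That equilibrium value is thus a lower bound at every Reynolds number.

*Result 2. TUR.*—Let $J^{\rm hk}=\int\langle\mathsf G,\mathsf F_{\rm nc}\rangle dt$. For every observable (4) and every $\tau$,

$$
\boxed{\;\frac{\operatorname{Var}J}{2k_B}\ \ge\ \frac{(J^{\rm hk})^2}{\Sigma^{\rm hk}}+\frac{(R-J^{\rm hk})^2}{\Sigma^{\rm ex}}\;} \tag{9}
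$$

A term with zero denominator is omitted.

To prove this, note that a small relative increase of the viscosities acts, both in Eq. (1) and in Eq. (4), like the deterministic perturbation $\xi\propto\mathsf F$. Hence, by Eq. (7),

$$
R=\int\langle\mathsf K,\mathsf F\rangle dt=J^{\rm hk}+\int\langle\mathsf K_{\rm c},\mathsf F_{\rm c}\rangle dt .
$$

The Cauchy–Schwarz inequality gives $(J^{\rm hk})^2\le\Sigma^{\rm hk}\int\|\mathsf G_{\rm nc}\|^2dt$ and $(R-J^{\rm hk})^2\le\Sigma^{\rm ex}\int\|\mathsf K_{\rm c}\|^2dt$. Inserting these in Eq. (7) proves Eq. (9).

Equation (9) contains the earlier bounds. To recover that of Ref. [2], take $\Phi=0$ and $\mathsf G=\nabla^{\mathsf S}\boldsymbol a$, with $\boldsymbol a$ divergence free and zero on the boundary. Then $J^{\rm hk}=0$, and momentum balance shows that $J$ grows at the rate

$$
\dot J_{\boldsymbol a}=\frac{d}{dt}\int\rho\boldsymbol v\cdot\boldsymbol a\,dx-\int\rho\boldsymbol v\cdot\frac{D\boldsymbol a}{Dt}\,dx .
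$$

As $\tau\to0$ the fields have no time to respond, so $\operatorname{Var}J\sim2k_B\tau\|\mathsf G\|^2$ and $R\sim\tau\dot J_{\boldsymbol a}$. Equation (9) becomes $\dot\Sigma^{\rm ex}\ge\dot J_{\boldsymbol a}^2/\|\mathsf G\|^2$. The estimate $\|\mathsf G\|^2\le\mu_{\max}\int|\nabla\boldsymbol a|^2dx$ turns this into the TUR of Ref. [2].

To compare with Eq. (6), observe that the right-hand side of Eq. (9) equals

$$
\frac{R^2}{\Sigma}+\frac{(\Sigma J^{\rm hk}-\Sigma^{\rm hk}R)^2}{\Sigma\,\Sigma^{\rm hk}\Sigma^{\rm ex}} .
$$

Our bound is therefore strictly stronger unless $J^{\rm hk}/\Sigma^{\rm hk}=R/\Sigma$.

For the heat, $J^{\rm hk}=\Sigma^{\rm hk}$. Let $h=\dot\Sigma^{\rm hk}/\dot\Sigma$ be the housekeeping fraction of a steady state. The first term of Eq. (9) alone gives a bound that needs no response measurement:

$$
\mathcal U\ \ge\ h=1-\frac{\dot\Sigma^{\rm ex}}{\dot\Sigma}. \tag{10}
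$$

For a stable steady incompressible flow, the second term can be read from the drag curve. Let $U$ be the overall scale of $\boldsymbol b$, and let $\alpha=d\ln(\dot\Sigma/U)/d\ln U$ be the local drag exponent. Dimensional analysis says that $\dot\Sigma/(\mu U^2)$ depends on $\mu$ and $U$ only through $U/\mu$. Thus $R/\Sigma\to2-\alpha$, and

$$
\mathcal U\ \ge\ h+\frac{(2-\alpha-h)^2}{1-h}=(2-\alpha)^2+(\alpha-1)^2\frac{h}{1-h}. \tag{11}
$$

Equation (6) gives only the term $(2-\alpha)^2$, which vanishes for quadratic drag. The gain is also unbounded near instabilities. Suppose that a stable branch leaves a Stokes flow with $\dot\Sigma^{\rm ex}$ growing linearly in ${\rm Re}-{\rm Re}_c$. Then $h\to1$ while $\alpha-1$ tends to a positive constant. Equation (11) forces $\mathcal U$ to diverge at least as $({\rm Re}-{\rm Re}_c)^{-1}$, whereas the bound (6) stays finite.

*Result 3. Optimality.*—These bounds cannot be improved in the following sense.

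**For every $h\in(0,1)$ and every $\alpha\ge2-h$, there is a sequence of globally stable steady incompressible flows whose housekeeping fraction tends to $h$, whose drag exponent tends to $\alpha$, and whose $\mathcal U$ tends to the right-hand side of Eq. (11).**

The flows, constructed in the SM, are swirling flows between permeable circular walls in a periodic wedge. Choosing $\alpha=2-h$ gives $\mathcal U\to h$, so Eq. (10) is optimal at every $h$. In particular, no positive lower bound on $\mathcal U$ holds for all flows. This also gives the steady-state excess EPR its meaning: $\operatorname{Var}Q$ can lie below the conventional value $2k_B\Sigma$ by as much as $2k_B\Sigma^{\rm ex}$, and by no more.

Neither permeable walls nor fast flow are needed for a violation. For any incompressible geometry driven at small Reynolds number, we show in the SM that

$$
\mathcal U(\boldsymbol b)=1+\frac{\dot\Sigma(\boldsymbol b)-\dot\Sigma(-\boldsymbol b)}{\dot\Sigma(\boldsymbol b)}+O({\rm Re}^4). \tag{12}
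$$

The fraction is $O({\rm Re}^3)$ and measures rectification. Any device that rectifies at this order therefore violates the conventional TUR in its low-dissipation direction, at all sufficiently small Reynolds numbers. The SM gives an explicit closed disk with this property. Deviations from the TUR were previously related to nonlinear transport coefficients for quantum conductors [12].

*Example.*—Consider a compressible gas with constant viscosities in the slab $0<x<L$, periodic in the other directions. Let $p'>0$ and $p''>0$. The gas enters at the isothermal speed of sound $v_0$ and leaves at a slightly larger fixed speed $v_1$. The steady flow is linearly stable for every viscosity, including to transverse perturbations. As the viscosities tend to zero, we find in the SM that

$$
\mathcal U=\Big(\tfrac32+o(1)\Big)\,h,\qquad h\propto{\rm Re}^{-1}. \tag{13}
$$

The conventional TUR thus fails by a factor proportional to ${\rm Re}$. The heat is produced in a thin supersonic layer at the outlet, but its fluctuations are set near the sonic inlet, where almost nothing is dissipated. Our bound (10) is correct up to the factor $3/2$. The friction-response bound (6) gives only a lower bound of order ${\rm Re}^{-4}$.

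*Conclusion.*—We have extended the hydrodynamic housekeeping–excess decomposition from mean values to fluctuations, and obtained a finite-time TUR for actual variances at any Reynolds number. Its steady-state form (10) is optimal, and it identifies the excess EPR as the maximal violation of the conventional TUR.

The results have limits. Optimality and the violations are proved in the weak-noise theory. The nonlinear theorem assumes incompressibility and a finite, though arbitrary, number of modes. We have not shown that Eq. (11) is optimal for $\alpha<2-h$. Our unbounded violations use flow through the boundary, and whether $\mathcal U$ can approach zero in a closed container remains open.

---

## Supplemental Material

### On the nonlinear case

Let the fluid be incompressible, with constant $\rho$ and $\mu$. Let $\boldsymbol\psi(t)$ be the Stokes flow with smooth boundary velocity $\boldsymbol b(t)$. It does not depend on $\mu$, and $\mathsf F_{\rm nc}=-\nabla^{\mathsf S}\boldsymbol\psi$.

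Choose finitely many smooth divergence-free fields $\boldsymbol e_k$ that vanish on the boundary, with $\int\rho\,\boldsymbol e_j\cdot\boldsymbol e_k=\delta_{jk}$. Put $\boldsymbol v=\boldsymbol\psi+\boldsymbol w$ and $\boldsymbol w=\sum_kX_k\boldsymbol e_k$. Testing the momentum balance against $\boldsymbol e_k$ gives

$$
\dot X_k=B_k+\langle\nabla^{\mathsf S}\boldsymbol e_k,\mathsf F+\xi\rangle,\qquad 
B_k=\int\nabla\boldsymbol e_k:\mathsf T-\int\rho\,\boldsymbol e_k\cdot\partial_t\boldsymbol\psi. \tag{S1}
$$

Here $\mathsf T=\rho(\boldsymbol v\otimes\boldsymbol v-k_B\sum_j\boldsymbol e_j\otimes\boldsymbol e_j)$ is the convective stress minus its equilibrium mean. This usual Wick subtraction makes the Gibbs state stationary when $\boldsymbol b=0$. With $\Gamma_{jk}=\langle\nabla^{\mathsf S}\boldsymbol e_j,\nabla^{\mathsf S}\boldsymbol e_k\rangle$, Eq. (S1) reads

$$
dX=(B-\Gamma X)\,dt+\sqrt{2k_B\Gamma}\,dW .
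$$

The drift $B$ is independent of $\mu$, and $\Gamma\propto\mu$ is positive definite.

We take a smooth positive initial density with Gaussian tails and finite entropy. The cubic terms of $X\cdot B$ cancel, so $X$ does not explode and keeps Gaussian tails on finite time intervals. The Jacobian of the stochastic flow is bounded by $\exp[c\int(1+|X|)dt]$ and so has all moments. This justifies the differentiations and integrations by parts below.

**Entropy balance.** Let $P(X,t)$ be the density of $X$, and define

$$
Y=X+k_B\nabla_X\ln P,\qquad \dot\Sigma^{\rm ex}=\mathbb E[Y\cdot\Gamma Y]. \tag{S2}
$$

This is the mean of the excess EPR (3) of the velocity field $\boldsymbol\psi+\sum_kY_k\boldsymbol e_k$. We now check that it is the correct stochastic EPR.

Let $C=\frac12\oint\rho|\boldsymbol b|^2\boldsymbol b\cdot\boldsymbol n\,dS$ be the outflow of kinetic energy. The weak form of the wall force, with $\boldsymbol a=\boldsymbol\psi$, gives the net power input

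$$
\langle\mathsf F_{\rm nc},\mathsf F+\xi\rangle+\int\rho\,\boldsymbol\psi\cdot\partial_t\boldsymbol v-\int\nabla\boldsymbol\psi:\mathsf T+C .
$$

The heat $Q$ is the time integral of this power minus the gain in kinetic energy. The first term integrates to $Q^{\rm hk}$, so

$$
Q^{\rm ex}=\int_0^\tau\mathcal P\,dt-\tfrac12\big[|X|^2\big]_0^\tau,\qquad 
\mathcal P=C-\int\nabla\boldsymbol\psi:\mathsf T-\int\rho\,\boldsymbol w\cdot\partial_t\boldsymbol\psi. \tag{S3}
$$

Integration by parts gives $\int\rho\nabla\boldsymbol v:\boldsymbol v\otimes\boldsymbol v=C$ and $\nabla_X\cdot B=-\int\rho\nabla\boldsymbol v:\sum_k\boldsymbol e_k\otimes\boldsymbol e_k$. Hence $\mathcal P=X\cdot B-k_B\nabla_X\cdot B$. The Fokker–Planck equation $\partial_tP=-\nabla_X\cdot[(B-\Gamma Y)P]$ then yields

$$
\frac{d}{dt}\mathbb E\big[\tfrac12|X|^2+k_B\ln P\big]=\mathbb E[\mathcal P]-\dot\Sigma^{\rm ex}.
$$

With $S=-k_B\mathbb E[\ln P]$, we conclude that $\mathbb E[Q]+\Delta S=\Sigma^{\rm hk}+\Sigma^{\rm ex}$. This is the total entropy production. In a stationary state it equals $\mathbb E[Q]$.

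**Proof of Eq. (8).** The path of $X$ is a function of $X(0)$ and of the projection of $\xi$ on the span of the $\nabla^{\mathsf S}\boldsymbol e_k$. The field $\mathsf F_{\rm nc}$ is deterministic and orthogonal to this span. Thus $Q^{\rm hk}$ is Gaussian and independent of the path. By Eq. (S3), $Q^{\rm ex}$ is a function of the path. This proves Eq. (8), and with it Eq. (10).

**Proof of Eq. (9).** Let $\mathsf G$ be deterministic and smooth, and let

$$
\Phi=\varphi_1(X(\tau))+\varphi_0(X(0))+\int_0^\tau\varphi(X,t)\,dt
$$

with $\varphi_0,\varphi_1,\varphi$ polynomial in $X$. By Eq. (S3), the heat is in this class, with $\mathsf G=\mathsf F_{\rm nc}$.

Split $\mathsf G=\sum_kg_k(t)\nabla^{\mathsf S}\boldsymbol e_k+\mathsf G_\perp$ orthogonally. The split is independent of $\mu$. By Eq. (S1), the first part contributes $\int g\cdot(dX-B\,dt)$ to $J$. After an integration by parts in time, this can be absorbed in $\Phi$ without introducing any dependence on $\mu$. Thus

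$$
J=J^{\rm hk}+\int\langle\mathsf G_\perp,\xi\rangle dt+\Phi,\qquad 
J^{\rm hk}=\int\langle\mathsf G_\perp,\mathsf F_{\rm nc}\rangle dt\propto\mu .
$$

The middle term is independent of $\Phi$. Its variance is $2k_B\int\|\mathsf G_\perp\|^2dt\ge2k_B(J^{\rm hk})^2/\Sigma^{\rm hk}$.

For $\Phi$ we use the martingale argument of Ref. [5]. Let $H(X,t)$ be the expectation of $\varphi_1(X(\tau))+\int_t^\tau\varphi\,dt'$ given the state $X$ at time $t$. Itô's formula gives

$$
\mathbb E\big[\operatorname{Var}(\Phi\,|\,X(0))\big]=2k_B\int\mathbb E[\nabla_X H\cdot\Gamma\nabla_X H]\,dt .
$$

Applying $\mu\partial_\mu$ to the generator gives $-\Gamma X\cdot\nabla_X+k_B\Gamma:\nabla_X\nabla_X$. Duhamel's formula and an integration by parts therefore give

$$
R-J^{\rm hk}=\mu\partial_\mu\mathbb E[\Phi]=-\int\mathbb E[Y\cdot\Gamma\nabla_X H]\,dt .
$$

By the Cauchy–Schwarz inequality, the variance of $\Phi$ is at least $2k_B(R-J^{\rm hk})^2/\Sigma^{\rm ex}$. Adding the two variances proves Eq. (9).

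### Derivation of the long-time variance

From here on we use the weak-noise theory. For divergence-free fields, write

$$
(\boldsymbol f,\boldsymbol g)=\langle\nabla^{\mathsf S}\boldsymbol f,\nabla^{\mathsf S}\boldsymbol g\rangle,\qquad 
T(\boldsymbol f,\boldsymbol g,\boldsymbol k)=\int\rho\,(\boldsymbol f\cdot\nabla\boldsymbol g)\cdot\boldsymbol k .
$$

Let $\mathcal V$ be the space of divergence-free $H^1$ fields that vanish on the boundary. If any argument lies in $\mathcal V$, then $T$ is antisymmetric in its last two arguments.

A steady incompressible flow $\boldsymbol u$ satisfies $(\boldsymbol u,\boldsymbol z)+T(\boldsymbol u,\boldsymbol u,\boldsymbol z)=0$ for all $\boldsymbol z\in\mathcal V$. Suppose that, for some $\gamma>0$,

$$
(\boldsymbol z,\boldsymbol z)+T(\boldsymbol z,\boldsymbol u,\boldsymbol z)\ge\gamma\,(\boldsymbol z,\boldsymbol z)\qquad\text{for all }\boldsymbol z\in\mathcal V. \tag{S4}
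$$

This is the classical energy criterion [13]: the kinetic energy of any perturbation, of any amplitude, decays exponentially.

Define $A(\boldsymbol y,\boldsymbol z)=(\boldsymbol y,\boldsymbol z)+T(\boldsymbol u,\boldsymbol z,\boldsymbol y)+T(\boldsymbol z,\boldsymbol u,\boldsymbol y)$. The velocity fluctuation $\boldsymbol z$ and the heat fluctuation obey

$$
\frac{d}{dt}\int\rho\,\boldsymbol y\cdot\boldsymbol z+A(\boldsymbol y,\boldsymbol z)=\langle\nabla^{\mathsf S}\boldsymbol y,\xi\rangle\quad(\boldsymbol y\in\mathcal V),\qquad 
\delta\dot Q=2(\boldsymbol u,\boldsymbol z)-\langle\nabla^{\mathsf S}\boldsymbol u,\xi\rangle .
$$

By Eq. (S4) and the Lax–Milgram theorem, there is a unique adjoint field $\boldsymbol\phi$ such that

$$
\boldsymbol\phi-\boldsymbol u\in\mathcal V,\qquad A(\boldsymbol\phi,\boldsymbol z)=0\quad\text{for all }\boldsymbol z\in\mathcal V. \tag{S5}
$$

The steady equation and antisymmetry give $A(\boldsymbol u,\boldsymbol z)=2(\boldsymbol u,\boldsymbol z)$. Choosing $\boldsymbol y=\boldsymbol\phi-\boldsymbol u$ therefore gives

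$$
\delta\dot Q=-\langle\nabla^{\mathsf S}\boldsymbol\phi,\xi\rangle+\frac{d}{dt}\int\rho\,\boldsymbol y\cdot\boldsymbol z .
$$

The total derivative is negligible at long times. Indeed, for deterministic $\xi$ the energy $E=\frac12\int\rho|\boldsymbol z|^2$ satisfies

$$
\dot E\le-cE+c'\|\xi\|^2 \tag{S6}
$$

with constants $c,c'>0$, by Eq. (S4) and the Poincaré inequality. So any bounded linear functional of the final state has a kernel whose norm is bounded uniformly in $\tau$, and hence has bounded variance. Its response to the constant perturbation $\xi=\mathsf F$ is bounded too. We obtain

$$
D:=\lim_{\tau\to\infty}\frac{\operatorname{Var}Q}{2k_B\tau}=(\boldsymbol\phi,\boldsymbol\phi),\qquad 
\dot R:=\lim_{\tau\to\infty}\frac R\tau=(\boldsymbol\phi,\boldsymbol u),\qquad 
\mathcal U=\frac{D}{\dot\Sigma}. \tag{S7}
$$

### Derivation of the optimality

Set $\rho=\mu=1$. Take the two-dimensional wedge $\eta<r<1$, with polar velocity components periodic in the angle $\theta$ with period $\vartheta=2\pi/N$. For $k>-1$ and $k\ne0$, the Hamel flow [14]

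$$
\boldsymbol u=\frac kr\,\boldsymbol e_r+r\,\omega(r)\,\boldsymbol e_\theta,\qquad \omega=\omega_1r^k, \tag{S8}
$$

is an exact steady solution. We prescribe its values on the two circles.

**Stability.** The strain $\nabla^{\mathsf S}\boldsymbol u$ is independent of $\theta$, so the angular Fourier modes of $\boldsymbol z$ decouple in Eq. (S4). Also, $(\boldsymbol z,\boldsymbol z)=\int|\nabla\boldsymbol z|^2$ on $\mathcal V$.

For the zero mode, incompressibility gives $z_r=0$. Then $T(\boldsymbol z,\boldsymbol u,\boldsymbol z)=k\int z_\theta^2/r^2$ and $(\boldsymbol z,\boldsymbol z)\ge\int z_\theta^2/r^2$. Thus Eq. (S4) holds for this mode with $\gamma=\min(1,1+k)$.

For all other modes,

$$
|\nabla\boldsymbol z|^2\ge r^{-2}\,|(\partial_\theta+i)(z_r+iz_\theta)|^2
$$

implies $(\boldsymbol z,\boldsymbol z)\ge(N-1)^2\int|\boldsymbol z|^2/r^2$. The eigenvalues of the strain have modulus at most $|k|r^{-2}(1+\omega_1^2/4)^{1/2}$. Hence Eq. (S4) holds whenever

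$$
(N-1)^2>|k|\,(1+\omega_1^2/4)^{1/2}.
$$

All ratios computed below are independent of $N$. We can therefore choose $N$ last and make every flow globally stable.

**Adjoint field.** Put $\boldsymbol\phi=(k/r)\boldsymbol e_r+r\tilde\omega(r)\boldsymbol e_\theta$. By rotational symmetry, it suffices to test Eq. (S5) with $\boldsymbol z=rZ(r)\boldsymbol e_\theta$. This gives

$$
\int_\eta^1\big[r^3\tilde\omega'Z'+k\tilde\omega\,(r^2Z)'-2kr\omega Z\big]dr=0,
$$

that is, $(r^3\tilde\omega')'+kr^2\tilde\omega'+2kr\omega=0$, with $\tilde\omega=\omega$ at both ends. Writing $\Delta\omega=\omega_1(1-\eta^k)$, the solution is

$$
\tilde\omega'=-\frac{\omega'}{k+1}+c_\eta r^{-k-3},\qquad 
c_\eta=\frac{(k+2)^2}{k+1}\,\frac{\Delta\omega}{\eta^{-k-2}-1}. \tag{S9}
$$

**Dissipation and variance.** The radial flow is a Stokes flow, and its force is orthogonal to that of any swirl. It contributes the same amount $\sigma_r=2\vartheta k^2(\eta^{-2}-1)$ to each of $\dot\Sigma$, $\dot\Sigma^{\rm hk}$, $D$, and $\dot R$. The Stokes swirl has angular velocity of the form $c_1+c_2r^{-2}$. Therefore

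$$
\begin{aligned}
\dot\Sigma&=\sigma_r+\sigma_s,\qquad \sigma_s=\vartheta\int r^3\omega'^2dr=\frac{\vartheta\,\omega_1^2k^2(1-\eta^{2k+2})}{2k+2},\\
\dot\Sigma^{\rm hk}&=\sigma_r+\frac{2\vartheta\,\eta^2\Delta\omega^2}{1-\eta^2},\\
D&=\sigma_r+\vartheta\int r^3\tilde\omega'^2dr,\qquad 
\dot R=\sigma_r+\vartheta\int r^3\tilde\omega'\omega'dr .
\end{aligned}
$$

Fix $k$ and $h\in(0,1)$. For each $\eta$, choose $\omega_1$ so that $\sigma_r/(\sigma_r+\sigma_s)=h$, and let $\eta\to0$. The second term of $\dot\Sigma^{\rm hk}$ is $O(\eta^2+\eta^{2k+2})\,\sigma_s$. So is $\vartheta\int r^3(c_\eta r^{-k-3})^2dr$. Thus the last term of $\tilde\omega'$ in Eq. (S9) is negligible in norm. With $\beta=-1/(k+1)$, we obtain

$$
\frac{\dot\Sigma^{\rm hk}}{\dot\Sigma}\to h,\qquad 
2-\alpha=\frac{\dot R}{\dot\Sigma}\to h+\beta(1-h),\qquad 
\mathcal U\to h+\beta^2(1-h).
$$

These limits satisfy Eq. (11) with equality. As $k$ varies, $\beta$ takes every negative value except $-1$. A diagonal sequence adds $\beta=-1$ and $\beta=0$. The range $\beta\le0$ is exactly $\alpha\ge2-h$, which proves Result 3.

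### Derivation of the rectification formula

Set $\rho=\mu=1$ and take the boundary velocity $\epsilon\boldsymbol b$, so that ${\rm Re}\propto|\epsilon|$. Let $\boldsymbol\psi$ be the Stokes flow for $\boldsymbol b$. The form $T$ is bounded on $H^1$. For small $\epsilon$, the implicit function theorem therefore gives convergent expansions

$$
\boldsymbol u=\epsilon\boldsymbol\psi+\epsilon^2\boldsymbol w_1+\epsilon^3\boldsymbol w_2+\cdots,\qquad 
\boldsymbol\phi=\epsilon\boldsymbol\psi+\epsilon^2\boldsymbol\chi_1+\epsilon^3\boldsymbol\chi_2+\cdots,
$$

and Eq. (S4) holds. All corrections lie in $\mathcal V$ and are orthogonal to $\boldsymbol\psi$.

At order $\epsilon^2$,

$$
(\boldsymbol w_1,\boldsymbol z)=-T(\boldsymbol\psi,\boldsymbol\psi,\boldsymbol z),\qquad 
(\boldsymbol\chi_1,\boldsymbol z)=-T(\boldsymbol\psi,\boldsymbol z,\boldsymbol\psi)=T(\boldsymbol\psi,\boldsymbol\psi,\boldsymbol z),
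$$

so $\boldsymbol\chi_1=-\boldsymbol w_1$. Define $\kappa=T(\boldsymbol w_1,\boldsymbol\psi,\boldsymbol w_1)$. Testing the order-$\epsilon^3$ equations with $\boldsymbol w_1$ gives

$$
(\boldsymbol w_2,\boldsymbol w_1)=-\kappa,\qquad 
(\boldsymbol\chi_2,\boldsymbol w_1)=-2T(\boldsymbol w_1,\boldsymbol w_1,\boldsymbol\psi)-T(\boldsymbol w_1,\boldsymbol\psi,\boldsymbol\chi_1)=3\kappa .
$$

By Eq. (S7),

$$
\begin{aligned}
\dot\Sigma&=\epsilon^2(\boldsymbol\psi,\boldsymbol\psi)+\epsilon^4(\boldsymbol w_1,\boldsymbol w_1)-2\kappa\epsilon^5+O(\epsilon^6),\\
D&=\epsilon^2(\boldsymbol\psi,\boldsymbol\psi)+\epsilon^4(\boldsymbol w_1,\boldsymbol w_1)-6\kappa\epsilon^5+O(\epsilon^6).
\end{aligned}
$$

Both $D-\dot\Sigma$ and $\dot\Sigma(\epsilon\boldsymbol b)-\dot\Sigma(-\epsilon\boldsymbol b)$ equal $-4\kappa\epsilon^5+O(\epsilon^6)$. This proves Eq. (12).

**A closed container with $\kappa\ne0$.** Take the unit disk with the tangential wall velocity $\boldsymbol b=(\omega_0+\sin\theta+\sin2\theta)\boldsymbol e_\theta$. With the convention that a stream function $\Psi$ has velocity $(-\partial_y\Psi,\partial_x\Psi)$, the Stokes flow has stream function $\omega_0r^2/2+\Psi$, where

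$$
\Psi=\tfrac12(r^2-1)(r\sin\theta+r^2\sin2\theta).
$$

Rigid rotation is an exact solution, so $\boldsymbol w_1$ is affine in $\omega_0$. The stream function $f$ of its coefficient of $\omega_0$ solves

$$
\nabla^4f=\partial_\theta\nabla^2\Psi=4r\cos\theta+12r^2\cos2\theta,
$$

with $f=\partial_rf=0$ at $r=1$. Hence

$$
f=(1-r^2)^2(a_1r\cos\theta+a_2r^2\cos2\theta),\qquad a_1=\tfrac1{48},\quad a_2=\tfrac1{32}.
$$

Rigid rotation has no strain, so $\kappa=\kappa_2\omega_0^2+O(\omega_0)$. In the complex coordinate $\zeta=re^{i\theta}$, the coefficient is $\kappa_2=8\operatorname{Im}\int(\partial_\zeta f)^2\,\partial_{\bar\zeta}^2\Psi$. With $s=r^2$,

$$
\partial_\zeta f=\frac{1-s}{2}\big[a_1(1-3s)-2a_1\bar\zeta^2+2a_2(1-2s)\zeta-2a_2\bar\zeta^3\big],\qquad 
\partial_{\bar\zeta}^2\Psi=\frac{1-3s-\zeta}{2i}.
$$

The angular integration leaves

$$
\kappa_2=-\pi\int_0^1(1-s)^2\big[a_1^2(1-3s)^3+8a_1a_2s^2(1-2s)\big]ds=-\frac{\pi a_1^2}{30}.
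$$

Thus $\kappa<0$ for sufficiently large $\omega_0$. Fixing such an $\omega_0$, we have $\mathcal U<1$ for all sufficiently small negative $\epsilon$.

### Example of the TUR: choked flow

Take unit transverse area. Let $\rho_0$ be the inlet density, and set $v_0^2=p'(\rho_0)$, $M=\rho_0v_0$, $\Delta v=v_1-v_0>0$, and $\mu_L=\lambda+2\mu$. Define $f(v)=Mv+p(M/v)$. Then $f'(v_0)=0$ and $f''>0$.

The steady flow $\boldsymbol v=V(x)\boldsymbol e_x$, $\rho=M/V$ solves

$$
\mu_LV'=g(V),\qquad g(v)=f(v)-f(v_0)+g_0 .
$$

Write $I_n=\int_{v_0}^{v_1}g^{-n}dv$. The condition $L=\mu_LI_1$ fixes a unique $g_0>0$, and $g_0\to0$ as $\mu_L\to0$. Note that $V'>0$ and $\mu_LV''=f'(V)V'$. Steady flows of this type are studied in Ref. [15]. The estimate we need is the following relative-energy bound.

**Stability.** Let $\boldsymbol z=\delta\boldsymbol v$, $q=\delta\rho/\rho$, and $c_s^2=p'(\rho)$. The linearized equations are

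$$
\begin{aligned}
\rho(\partial_t+V\partial_x)q&=-\nabla\cdot(\rho\boldsymbol z),\\
\rho\big[(\partial_t+V\partial_x)\boldsymbol z+z_xV'\boldsymbol e_x+\nabla(c_s^2q)\big]&=\nabla\cdot\Pi(\nabla^{\mathsf S}\boldsymbol z-\xi)-q\mu_LV''\boldsymbol e_x ,
\end{aligned}
$$

with $\boldsymbol z=0$ at both ends and $q=0$ at the inlet. Let $E=\frac12\int\rho(|\boldsymbol z|^2+c_s^2q^2)$. Dropping the nonpositive outlet term and using $M\,\partial_xc_s^2=-\rho^2p''V'$, we get

$$
\dot E\le-\|\nabla^{\mathsf S}\boldsymbol z\|^2+\langle\nabla^{\mathsf S}\boldsymbol z,\xi\rangle-\int V'\Big[\rho z_x^2+f'(V)\,qz_x+\tfrac12\rho^2p''q^2\Big].
$$

The bracket is positive definite if $f'(V)^2<2\rho^3p''$. Since $f'(v_0)=0$, this holds for all sufficiently small $\Delta v$, independently of the viscosities. With the Korn and Poincaré inequalities, Eq. (S6) follows. The flow is therefore linearly stable, and end-point terms are again negligible.

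**Variance.** Only transverse averages enter $\delta Q$. Let $z$, $s$, and $m$ be the transverse averages of $z_x$, $\Pi(\xi)_{xx}$, and $\delta(\rho v_x)$. Let $j(t)$ be the fluctuation of the total momentum flux at the inlet. Integrating the mass and momentum balances from the inlet gives

$$
\mu_Lz'-f'(V)z=s-j(t)+\partial_t\ell,\qquad 
\ell=\int_0^xm\,dx'-\Big(V+\frac{c_s^2}{V}\Big)\int_0^x\delta\rho\,dx' . \tag{S10}
$$

Here $\ell$ is a bounded linear functional of the state. Since $\mu_LV''=f'V'$, the left-hand side equals $\mu_LV'(z/V')'$.

Dividing Eq. (S10) by $V'$ and integrating over $x$ determines $j$:

$$
j\int\frac{dx}{V'}=\int\frac{s+\partial_t\ell}{V'}\,dx .
$$

Multiplying Eq. (S10) by $V'$ and integrating gives

$$
\delta\dot Q=2\mu_L\int V'z'dx-\int V's\,dx=-j\,\Delta v+\frac{d}{dt}\int V'\ell\,dx .
$$

Up to a total derivative, then,

$$
\delta\dot Q=-\Delta v\,\frac{\int(s/V')\,dx}{\int dx/V'} .
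$$

The stress $s$ is white with intensity $2k_B\mu_L$. The response $\dot R$ is obtained by setting $s=-\mu_LV'$. The housekeeping force is that of the linear velocity profile. Substituting $dx=\mu_L\,dv/g$, we find

$$
D=\frac{\Delta v^2I_3}{I_2^2},\qquad 
\dot\Sigma^{\rm hk}=\frac{\mu_L\Delta v^2}{L}=\frac{\Delta v^2}{I_1},\qquad 
\dot R=\frac{\Delta v\,I_1}{I_2},\qquad 
\dot\Sigma=\int_{v_0}^{v_1}g\,dv .
$$

As $g_0\to0$, rescaling $v-v_0$ by $g_0^{1/2}$ and using dominated convergence gives

$$
I_n\sim\sqrt{2/f''(v_0)}\;g_0^{1/2-n}\int_0^\infty\frac{dy}{(1+y^2)^n}.
$$

The last integral equals $\pi/2$, $\pi/4$, and $3\pi/16$ for $n=1,2,3$. Therefore

$$
\frac{\mathcal U}{h}=\frac{I_1I_3}{I_2^2}\to\frac32 .
$$

Meanwhile $\dot\Sigma$ tends to a positive constant, so $h\propto\mu_L$ asymptotically. This proves Eq. (13). Finally, $g_0=O(\mu_L^2)$ and $\dot R\sim2g_0\Delta v$. The friction-response bound $(\dot R/\dot\Sigma)^2$ is thus of order ${\rm Re}^{-4}$.
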